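\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}_0}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\II}{\mathrm{II}}

\begin{document}

\title{Log-Correlated Gaussian Fields on Curved Surfaces and M\"obius Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lodhia, Sheffield, Sun and Watson \cite{LSSW} asked whether the log-correlated Gaussian field on $\R^3$, restricted to a curved surface and read in conformal coordinates, is locally absolutely continuous with respect to the planar Gaussian free field. We determine exactly when this is the case.

Let $h$ be the field and $F$ a continuous injective map from a planar domain to $\R^3$. We show that $h\circ F$ is well defined and locally equivalent in law to the free field if and only if $F$ is conformal and has locally finite M\"obius energy in the sense of Kusner and Sullivan. The answer to the question is therefore affirmative for all $C^{1,\alpha}$ surfaces with $\alpha>1/2$, and negative for some $C^{1,1/2}$ surfaces and along the edges of polyhedra. For embedded spheres, the M\"obius energy is $4\pi^2$ times the squared Hilbert--Schmidt distance between the two covariances.

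We also solve the problem for smooth submanifolds of every dimension $k\ge2$. The measure class of the restricted field depends only on the conformal structure when $k\le3$. When $k\ge4$, it determines a hypersurface without umbilics up to a M\"obius transformation.
\end{abstract}

\maketitle

\section{Introduction}

The log-correlated Gaussian field (LGF) on $\R^n$ is the centered Gaussian random distribution, defined modulo constants, with covariance kernel $-\log|x-y|$. For $n=2$ it is the Gaussian free field (GFF), from which Liouville quantum gravity \cite{DS} and the $\mathrm{SLE}_4$ contour lines \cite{SS} are constructed. The LGF is invariant under M\"obius transformations, and its restriction to an affine subspace is again an LGF \cite{DRSV,LSSW}. Hence the LGF on $\R^3$ induces a GFF on every plane and every round sphere. Among the open questions at the end of their survey \cite{LSSW}, Lodhia, Sheffield, Sun and Watson ask about other surfaces. If one restricts the LGF to a curved surface and flattens the surface conformally, is the law of the resulting field locally absolutely continuous with respect to that of the GFF? When it is, every almost sure local property of the GFF holds on the surface. We are not aware of an earlier answer.

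In this article we answer the question without any a priori smoothness assumption. Let $h$ be the LGF on $\R^3$ and $F$ a continuous injective map from an open subset of the plane to $\R^3$. We prove (Section 3, Theorem \ref{thm:main}) that $h\circ F$ is well defined and locally equivalent to the GFF if and only if $F$ is a conformal map of class $W^{1,2}_{\loc}$ and the energy
\[
E=\iint\frac{(1-\cos\vartheta(x,y))^2}{|x-y|^4}\,dA(x)\,dA(y)
\]
of its image is locally finite. Here $\vartheta(x,y)$ is the angle between the two spheres through $x$ and $y$ that are tangent to the surface at $x$ and at $y$ respectively. This is the M\"obius energy that Kusner and Sullivan \cite{KS} introduced in geometric knot theory. It follows (Section 3, Corollary \ref{cor:examples}) that the answer is affirmative for $C^{1,\alpha}$ surfaces with $\alpha>1/2$, and that the exponent $1/2$ is sharp. For embedded spheres, the total variation distance between the two laws is comparable to $\min\{1,\sqrt E\}$ (Section 3, Theorem \ref{thm:sphere}). We then give a necessary and sufficient condition for smooth submanifolds of any dimension $k\ge2$ and any codimension (Section 5, Theorem \ref{thm:smooth}). It shows that the answer changes at $k=4$. For instance, the LGF on the cylinder $S^1\times\R^{k-1}$ is equivalent to the flat one in each isometric chart if $k\le3$, and singular on every open set if $k\ge4$.

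Our starting point is the Feldman--H\'ajek theorem. For surfaces, its main requirement is that the mixed second derivatives of
\[
L(z,w)=\log\frac{|F(z)-F(w)|}{|z-w|}
\]
be square integrable. For a smooth conformal map this follows from a Taylor expansion, but for a rough map it is not clear what the requirement means geometrically. In complex coordinates there are two mixed derivatives to control. The first, $\partial_z\partial_{\bar w}L$, no longer involves $|z-w|$, and its squared modulus turns out to be a constant times the integrand of $E$. The second, $\partial_z\partial_wL$, is controlled by the first through a Cauchy--Riemann equation, once we have shown that the singularity on the diagonal is removable. Section 2 collects the facts about Gaussian measures that we use. Section 3 states the results on surfaces, and their proofs are in Section 4. Section 5 treats higher dimensions, Section 6 comments on extensions, and two computations are left to the appendix.

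The closest earlier results concern curves. Fan and Sung \cite{FS} used the Feldman--H\'ajek theorem to show that a quasisymmetric reparametrization of the circle preserves the measure class of the LGF exactly when it is Weil--Petersson. Weil--Petersson curves are characterized by the square integrability of the Grunsky kernel \cite{TT}, and also, by a theorem of Bishop \cite{Bi}, by the finiteness of their M\"obius energy. Theorem \ref{thm:main} may be viewed as a counterpart of these results for surfaces. The link between the conformal angle of a curve and the infinitesimal cross ratio is due to Langevin and O'Hara \cite{LO}. K\"afer and von der Mosel \cite{KM} proved that Lipschitz surfaces of class $W^{3/2,4}$ have finite M\"obius energy, and that creases have infinite energy. Finally, a threshold at dimension four is familiar from the equivalence theory of Whittle--Mat\'ern fields \cite{BK}, where it also comes from a perturbation of relative order $-2$.

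\section{Pull-backs of the LGF}

We first fix notation and recall the equivalence criterion for Gaussian measures. We write $V\Subset U$ if $V$ is open and has compact closure in $U$. The space $\D(V)$ consists of the real, smooth, compactly supported functions on $V$ with integral zero, and $H^s$ is the usual $L^2$-Sobolev space.

Let $\rho$ be a compactly supported signed measure on $\R^n$ of total mass zero, such that $\log|x-y|$ is integrable with respect to $|\rho|\otimes|\rho|$. The LGF $h$ assigns to $\rho$ a centered Gaussian variable $(h,\rho)$, linear in $\rho$, with variance
\begin{equation}\label{eq:energy}
-\iint\log|x-y|\,\rho(dx)\rho(dy)=c_n\int_{\R^n}|\hat\rho(\xi)|^2|\xi|^{-n}\,d\xi,
\end{equation}
where $c_n>0$. The equality follows from $-\log r=\frac12\int_0^\infty(e^{-tr^2}-e^{-t})\,t^{-1}dt$ and the Fourier transform of the Gaussian.

Let $U\subseteq\R^k$ be open, with $k\ge2$. An \emph{embedding} is a continuous injective map $F:U\to\R^n$. We call it \emph{admissible} if $\log|F(z)-F(w)|$ is locally integrable on $U\times U$. In that case the pull-back $h\circ F$ is defined by $(h\circ F,\phi)=(h,F_*(\phi\,dz))$ for $\phi\in\D(U)$, and its covariance is
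\[
Q_F(\phi,\psi)=-\iint\log|F(z)-F(w)|\,\phi(z)\psi(w)\,dz\,dw.
\]
We abbreviate $Q_F(\phi,\phi)$ to $Q_F(\phi)$. By \eqref{eq:energy},
\begin{equation}\label{eq:fourier}
Q_F(\phi)=c_n\int_{\R^n}\left|\langle\phi,e^{-i\xi\cdot F}\rangle\right|^2|\xi|^{-n}\,d\xi.
\end{equation}
In particular $Q_F$ is positive definite on $\D(U)$. Fourier inversion and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:test}
|\langle\phi,u\circ F\rangle|\le C_u\,Q_F(\phi)^{1/2}\quad\text{for every }u\in C_c^\infty(\R^n).
\end{equation}

Let $\PP_F^V$ be the law of the process $\{(h\circ F,\phi):\phi\in\D(V)\}$. We drop the subscript $F$ when $F$ is the identity of $\R^k$. Thus $Q$ and $\PP^V$ refer to the flat LGF, which is the GFF when $k=2$. Two pull-backs are \emph{locally equivalent} if their laws are mutually absolutely continuous on every $V\Subset U$.

Let $H(V)$ be the completion of $\D(V)$ under $Q$. If $V$ is bounded, then $Q(\phi)$ is comparable to $\|\phi\|^2_{H^{-k/2}}$ on $\D(V)$. Indeed, only the frequencies $|\xi|\le1$ need attention. There we pair $\phi$ with a cutoff of $e^{-i\xi\cdot z}-1$ and get $|\hat\phi(\xi)|\le C|\xi|\,\|\phi\|_{H^{-k/2}}$. So $H(V)$ is a closed subspace of $H^{-k/2}(\R^k)$ whose elements are supported in $\overline V$. By mollification, it contains every element of $H^{-k/2}$ that has integral zero and compact support in $V$.

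A bounded bilinear form $\ell$ on a Hilbert space is \emph{Hilbert--Schmidt} if $\|\ell\|_{HS}^2=\sum_{i,j}\ell(e_i,e_j)^2$ is finite, where $(e_i)$ is an orthonormal basis. This property is preserved under composition with bounded operators. We use the Feldman--H\'ajek theorem in the following form \cite{Bo,IR}. Consider two centered Gaussian processes indexed linearly by a vector space, with positive definite covariances $Q_1$ and $Q_2$. Their laws are either equivalent or mutually singular, and they are equivalent if and only if
\begin{itemize}
\item[(a)] $C^{-1}Q_1\le Q_2\le CQ_1$ for some constant $C$, and
\item[(b)] $Q_1-Q_2$ is Hilbert--Schmidt on the completion under $Q_1$.
\end{itemize}
The next lemma is the standard translation of (b) into regularity of a kernel.

\begin{lem}\label{lem:HS}
Let $L\in L^1_{\loc}(U\times U)$ and $\ell(\phi,\psi)=\iint L(z,w)\phi(z)\psi(w)\,dz\,dw$.
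\begin{enumerate}
\item If $k$ is even and $\ell$ is Hilbert--Schmidt on $H(V)$, then $\partial_z^\alpha\partial_w^\beta L\in L^2(V\times V)$ whenever $|\alpha|=|\beta|=k/2$.
\item Suppose that $L\in W^{k,2}_{\loc}(U\times U)$, or that $k=2$ and $L$, $\nabla_zL$, $\nabla_wL$, $\nabla_z\nabla_wL$ are in $L^2_{\loc}(U\times U)$. Then $\ell$ is Hilbert--Schmidt on $H(V)$ for every $V\Subset U$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By \eqref{eq:energy}, $Q(\partial^\alpha a)\le C\|a\|_{L^2}^2$ for $a\in C_c^\infty(V)$. Hence the form $(a,b)\mapsto\ell(\partial^\alpha a,\partial^\beta b)$ is Hilbert--Schmidt on $L^2(V)$. Its kernel is therefore square integrable, and this kernel is $\partial_z^\alpha\partial_w^\beta L$.

(2) Take $\chi\in C_c^\infty(U)$ equal to $1$ on $V$. In both cases the Fourier transform of $\chi(z)\chi(w)L(z,w)$ is square integrable with the weight $(1+|\xi|^2)^{k/2}(1+|\eta|^2)^{k/2}$. This says that the kernel defines a Hilbert--Schmidt form on $H^{-k/2}(\R^k)$. Now restrict that form to $H(V)$.
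\end{proof}

\section{M\"obius Energy and Equivalence of Laws}

In this section and the next, $U\subseteq\R^2=\C$ and $F:U\to\R^3$ is an embedding. We call $F$ \emph{conformal} if $F\in W^{1,2}_{\loc}$ and
\[
\nabla F^{\top}\nabla F=\lambda^2I\quad\text{with }\lambda>0\text{ almost everywhere.}
\]
A surface that is locally a Lipschitz graph has such parametrizations near each point, by the measurable Riemann mapping theorem \cite{AIM}.

For $z\ne w$ we write $X=F(z)-F(w)$. For a nonzero vector $Y$, let $R_Y=I-2YY^\top/|Y|^2$ be the reflection in $Y^\perp$. If $F$ is conformal, its unit normal is $N=\lambda^{-2}\,\partial_1F\times\partial_2F$, and the conformal angle $\vartheta$ is given by $\cos\vartheta=N(z)\cdot R_XN(w)$. The \emph{M\"obius energy} \cite{KS} of $F$ over $V$ is
\begin{equation}\label{eq:E}
E(F;V)=\iint_{V\times V}\frac{(1-\cos\vartheta)^2}{|X|^4}\,\lambda(z)^2\lambda(w)^2\,dz\,dw.
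\end{equation}

The form $Q-Q_F$ has the kernel
\[
L(z,w)=\log|X|-\log|z-w|.
\]
The following lemma relates $L$ to $E$. In it, $F_z=\frac12(\partial_1F-i\partial_2F)(z)$ and $F_{\bar w}=\frac12(\partial_1F+i\partial_2F)(w)$, and the dot product is extended bilinearly to $\C^3$.

\begin{lem}\label{lem:identity}
Let $F$ be an embedding of class $W^{1,2}_{\loc}$. Off the diagonal, in the weak sense,
\begin{gather}
\partial_{\bar w}L=-\frac{X\cdot F_{\bar w}}{|X|^2}+\frac1{2(\bar z-\bar w)},\qquad
\partial_z\partial_{\bar w}L=\kappa:=-\frac{F_z\cdot R_XF_{\bar w}}{|X|^2},\label{eq:complex}\\
\nabla_z\nabla_wL=M:=\frac{R_{z-w}}{|z-w|^2}-\frac{\nabla F(z)^\top R_X\nabla F(w)}{|X|^2}.\label{eq:M}
\end{gather}
If $F$ is conformal, then
\begin{equation}\label{eq:identity}
|\kappa(z,w)|=\frac{\lambda(z)\lambda(w)(1-\cos\vartheta)}{4|X|^2},\quad\text{and so}\quad E(F;V)=16\iint_{V\times V}|\kappa|^2.
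\end{equation}
\end{lem}

The computation is in the appendix. It gives control of only one of the two complex mixed derivatives, and it says nothing about the diagonal, where $L$ is not even known to be integrable. Both difficulties are resolved by the next lemma.

\begin{lem}\label{lem:regularity}
Suppose $F$ is conformal and $E(F;V)<\infty$ for every $V\Subset U$. Then $L$ and its distributional derivatives $\nabla_zL$, $\nabla_wL$, $\nabla_z\nabla_wL$ belong to $L^2_{\loc}(U\times U)$. In particular, $F$ is admissible.
\end{lem}

This will give condition (b). For smooth surfaces, condition (a) follows from the trace theorem. In our generality we deduce it from (b).

\begin{lem}\label{lem:comparable}
Let $F$ be an admissible embedding of class $W^{1,2}_{\loc}$, and suppose $Q-Q_F$ is Hilbert--Schmidt on $H(V)$ for every $V\Subset U$. Then $Q_F$ and $Q$ are comparable on $\D(V)$ for every $V\Subset U$.
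\end{lem}

We can now state the main result.

\begin{thm}\label{thm:main}
Let $U\subseteq\C$ be open and let $F:U\to\R^3$ be continuous and injective.
\begin{enumerate}
\item If $F$ is conformal and $E(F;V)<\infty$ for every $V\Subset U$, then $F$ is admissible and $h\circ F$ is locally equivalent to the GFF.
\item Let $F$ be admissible and $V\Subset U$. Unless $F$ is conformal on $V$ and $E(F;V)<\infty$, the laws $\PP_F^V$ and $\PP^V$ are mutually singular.
\end{enumerate}
\end{thm}

In terms of classical regularity, the answer to the question of \cite{LSSW} is as follows.

\begin{cor}\label{cor:examples}
\leavevmode
\begin{enumerate}
\item Let $\Sigma\subset\R^3$ be a surface which is locally, after a rotation, the graph over a disc $D$ of a Lipschitz function $f$ with
\[
[\nabla f]^4:=\iint_{D\times D}\frac{|\nabla f(x)-\nabla f(y)|^4}{|x-y|^4}\,dx\,dy<\infty.
\]
Then $h\circ F$ is locally equivalent to the GFF for every conformal embedding $F:U\to\Sigma$. This applies to every $C^{1,\alpha}$ surface with $\alpha>1/2$.
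\item There is a $C^{1,1/2}$ surface with a conformal parametrization $F$ such that $\PP_F^V$ and $\PP^V$ are mutually singular for every nonempty $V\Subset U$.
\item If $F$ is the isometric parametrization of two half-planes that meet at an angle in $(0,\pi)$, then $\PP_F^V$ and $\PP^V$ are mutually singular for every $V\Subset\C$ whose image meets the edge.
\end{enumerate}
\end{cor}

For a sphere there is an exact formula.

\begin{thm}\label{thm:sphere}
Let $F:\C\cup\{\infty\}\to\R^3$ be continuous, injective, and conformal in both charts $z$ and $1/z$. Suppose $E=E(F;\C)<\infty$. Then, on $H(\C)$,
\[
\|Q-Q_F\|_{HS}^2=\frac{E}{4\pi^2},
\]
and the total variation distance between the two laws satisfies
\[
\frac1{100}\min\Big\{1,\frac{\sqrt E}{2\pi}\Big\}\le d_{TV}(\PP_F^\C,\PP^\C)\le\frac32\min\Big\{1,\frac{\sqrt E}{2\pi}\Big\}.
\]
\end{thm}

\section{Proofs of Results in Section 3}

We will use twice the differentiability of Sobolev functions \cite[Chapter 6]{EG}. Let $F\in W^{1,2}_{\loc}$ be continuous and let $B_1$ be the unit disc. Then for almost every $w$,
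\begin{equation}\label{eq:blowup}
F_{w,r}(v):=\frac{F(w+rv)-F(w)}r\longrightarrow\nabla F(w)\,v\quad\text{in }W^{1,2}(B_1)\text{ as }r\downarrow0.
\end{equation}

The idea behind Lemma \ref{lem:regularity} is to freeze $w$ and regard \eqref{eq:complex} as a Cauchy--Riemann equation in $z$ on a punctured disc. Conformality at $w$ makes the puncture removable.

\begin{proof}[Proof of Lemma \ref{lem:regularity}]
Off the diagonal, $|X|$ is locally bounded below, and the assertion follows from Lemma \ref{lem:identity}. It is therefore enough to work on $D\times D$, where $D\Subset D'\Subset U$ are discs. Fix $\chi\in C_c^\infty(D')$ equal to $1$ near $\overline D$. Let $q_w(z)$ denote the first expression in \eqref{eq:complex}.

By \eqref{eq:identity} and Fubini's theorem, almost every $w\in D$ has three properties: $\kappa(\cdot,w)\in L^2(D')$, \eqref{eq:blowup} holds, and $A=\nabla F(w)$ satisfies $A^\top A=\lambda(w)^2I\ne0$. Fix such a point $w$.

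For each small $r$ there is a circle $|v|=t$, with $t\in(1/2,1)$, on which $F_{w,r}(v)-Av$ is small in $W^{1,2}$, and hence uniformly small. This gives radii $\rho_l\downarrow0$ with
\[
\sup_{|\zeta|=\rho_l}|F(w+\zeta)-F(w)-A\zeta|=o(\rho_l).
\]
Since $A\zeta\cdot F_{\bar w}=\frac12\lambda(w)^2\zeta$ and $|A\zeta|^2=\lambda(w)^2|\zeta|^2$, the leading parts of the two terms of $q_w$ cancel on these circles. That is,
\begin{equation}\label{eq:circles}
\sup_{|z-w|=\rho_l}|q_w(z)|=o(1/\rho_l).
\end{equation}

On $\C\setminus\{w\}$ the function $\chi q_w$ is continuous and of class $W^{1,2}_{\loc}$, and
\[
\partial_z(\chi q_w)=p:=\chi\,\kappa(\cdot,w)+q_w\,\partial_z\chi.
\]
For $z$ in the support of $\nabla\chi$ and $w\in D$, both $|X|$ and $|z-w|$ are bounded below. Hence
\begin{equation}\label{eq:p}
\|p\|_{L^2(\C)}\le C\big(\|\kappa(\cdot,w)\|_{L^2(D')}+\lambda(w)+1\big),
\end{equation}
with $C$ independent of $w$.

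Apply the Cauchy--Pompeiu formula to $\chi q_w$ outside the disc of radius $\rho_l$ about $w$. By mollification it holds for almost every $z$ in that region. The boundary term is at most
\[
\frac{\rho_l}{|z-w|-\rho_l}\,\sup_{|\zeta-w|=\rho_l}|q_w(\zeta)|,
\]
which tends to zero by \eqref{eq:circles}. Therefore
\[
\chi(z)q_w(z)=\frac1\pi\int_\C\frac{p(\zeta)}{\bar z-\bar\zeta}\,d\zeta_1\,d\zeta_2\quad\text{for almost every }z.
\]
So $\chi q_w$ is integrable, and $\partial_z(\chi q_w)=p$ holds in the sense of distributions on all of $\C$. Since $\chi q_w$ has compact support, Plancherel's theorem gives $\|\nabla(\chi q_w)\|_{L^2}=2\|p\|_{L^2}$. Combining this with Poincar\'e's inequality and \eqref{eq:p}, and integrating in $w$, we obtain
\begin{equation}\label{eq:mixed}
\int_D\|q_w\|^2_{W^{1,2}(D)}\,dw\le C\Big(E(F;D')+\int_D\lambda^2+1\Big)<\infty.
\end{equation}

It remains to identify $q_w$ with a derivative of $L$ across the diagonal. Since $L$ is real and symmetric, \eqref{eq:mixed} shows that its full gradient, computed off the diagonal, is in $L^2(D\times D)$. Almost every line parallel to a coordinate axis misses the diagonal, so $L$ is locally absolutely continuous on almost every such line. The truncations of $L$ at levels $\pm l$ thus belong to $W^{1,2}(D\times D)$, and their gradients are bounded in $L^2$ uniformly in $l$. For large $l$ they agree with $L$ on a fixed ball off the diagonal. By Poincar\'e's inequality they are bounded in $L^2$, and hence $L\in W^{1,2}(D\times D)$ with $\partial_{\bar w}L=q_w$. Now \eqref{eq:mixed} gives $\nabla_z\nabla_wL\in L^2(D\times D)$.
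\end{proof}

For Lemma \ref{lem:comparable}, we show that smooth functions on $\R^3$ pull back to a dense set. We do so first on small discs, and then glue.

\begin{proof}[Proof of Lemma \ref{lem:comparable}]
Put $\ell=Q-Q_F$. Since $\ell$ is bounded on $H(V)$, we have $Q_F\le CQ$, and $Q_F$ extends to a nonnegative form on $H(V)$. Since $\ell$ is compact, the Fredholm alternative reduces the reverse inequality to the following claim: if $\psi\in H(V)$ and $Q_F(\psi)=0$, then $\psi=0$.

Let $\mathcal A=\{u\circ F:u\in C^\infty(\R^3)\}$. This is an algebra contained in $W^{1,2}_{\loc}(U)$. Suppose $\phi_l\in\D(V)$ converge to $\psi$ in $H(V)$. By \eqref{eq:fourier}, the functions $\xi\mapsto\langle\phi_l,e^{-i\xi\cdot F}\rangle$ form a Cauchy sequence in $L^2(|\xi|^{-3}d\xi)$. They converge pointwise to the continuous function $\langle\psi,e^{-i\xi\cdot F}\rangle$. So \eqref{eq:fourier} holds for $\psi$. Trigonometric polynomials approximate smooth functions in $C^1$ on compact sets, and hence, for every $V\Subset U$ and $\psi\in H(V)$,
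\begin{equation}\label{eq:null}
Q_F(\psi)=0\quad\text{if and only if}\quad\psi\text{ annihilates }\mathcal A.
\end{equation}

Fix $z_0\in U$ and let $B_r$ be the disc of radius $r$ about $z_0$. The spaces $H(B_r)$ decrease to $\{0\}$ as $r\downarrow0$, because no nonzero element of $H^{-1}(\R^2)$ is supported at a point. By compactness, $\ell$ has norm less than $1$ on $H(B_r)$ for small $r$. Thus $Q_F$ is positive definite on this space. A bounded linear functional on $W^{1,2}(B_{r/2})$ that annihilates $\mathcal A$ is an element of $H^{-1}(\R^2)$ supported in $\overline{B_{r/2}}$. It has integral zero because $1\in\mathcal A$. So it lies in $H(B_r)$, and it vanishes by \eqref{eq:null}. By the Hahn--Banach theorem, $\mathcal A$ is dense in $W^{1,2}(B_{r/2})$.

Now cover $\overline V$ by finitely many discs $D_j\Subset U$ such that $\mathcal A$ is dense in $W^{1,2}(D_j)$. Let $K\subset U$ be a compact neighborhood of the union of their closures. Since $F$ is injective, the open sets $\R^3\setminus F(K\setminus D_j)$ cover $F(\overline V)$. Choose smooth functions $u_j$, compactly supported in these sets, whose sum is $1$ near $F(\overline V)$.

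Given $f\in C^\infty(U)$, choose $f_{j,l}\in\mathcal A$ converging to $f$ in $W^{1,2}(D_j)$ and almost everywhere. We may assume that the $f_{j,l}$ are uniformly bounded: compose them with a function in $C_c^\infty(\R)$ that is the identity near $f(\overline{D_j})$. By dominated convergence,
\[
\sum_j(u_j\circ F)f_{j,l}\longrightarrow\sum_j(u_j\circ F)f\quad\text{in }W^{1,2}(\operatorname{int}K).
\]
The left side belongs to $\mathcal A$, and the right side equals $f$ near $\overline V$. Hence any $\psi\in H(V)$ that annihilates $\mathcal A$ is zero. By \eqref{eq:null}, this proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Under the assumptions of (1), Lemmas \ref{lem:regularity} and \ref{lem:HS} give condition (b) on every $V\Subset U$. Lemma \ref{lem:comparable} then gives condition (a), and (1) follows.

For (2), suppose that $\PP_F^V$ and $\PP^V$ are not mutually singular. Then (a) and (b) hold. Apply \eqref{eq:test} with $\phi=\partial_ia$, where $a\in C_c^\infty(V)$, and with $u$ equal to a coordinate function near $F(\overline V)$. By (a),
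\[
|\langle\partial_ia,F\rangle|\le C\,Q(\partial_ia)^{1/2}\le C'\|a\|_{L^2}.
\]
Hence $F\in W^{1,2}(V)$. By (b) and Lemma \ref{lem:HS}, the matrix $M$ of \eqref{eq:M} belongs to $L^2(V\times V)$.

For almost every $w\in V$, we have $M(\cdot,w)\in L^2(V)$ and \eqref{eq:blowup} holds. Fix such a $w$ and put $A=\nabla F(w)$. If $A$ were zero, then $M(z,w)$ would equal $R_{z-w}/|z-w|^2$, which is not square integrable in $z$. So $A\ne0$, and $Av\ne0$ for almost every $v$. Next,
\[
\int_{|v|<1}|r^2M(w+rv,w)|^2\,dv=r^2\int_{|z-w|<r}|M(z,w)|^2\,dz\longrightarrow0.
\]
Choose a sequence $r\downarrow0$ along which $r^2M(w+rv,w)$, $F_{w,r}(v)$ and $\nabla F_{w,r}(v)$ converge for almost every $v$. Passing to the limit in \eqref{eq:M}, we find
\[
\frac{R_v}{|v|^2}=\frac{A^\top R_{Av}A}{|Av|^2}\quad\text{for almost every }v\in B_1.
\]
Applying both sides to $v$ gives $A^\top Av=|Av|^2|v|^{-2}v$. Thus almost every vector is an eigenvector of $A^\top A$, which must be a positive multiple of the identity. So $F$ is conformal on $V$. Finally, $\kappa$ is a linear combination of the entries of $M$, and \eqref{eq:identity} gives $E(F;V)<\infty$.
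\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:examples}]
We use the formula $1-\cos\vartheta=\frac12|N(z)-R_XN(w)|^2$.

(1) The finiteness of the energy is essentially \cite[Theorem 1.5]{KM}. We include the short argument for the oriented angle used here. Only pairs of nearby points matter, since $\lambda\in L^2_{\loc}$. Locally, $F$ followed by the projection onto the base of the graph is quasiconformal, up to a reflection. So $N$ is, up to a constant sign, the upward normal, and we may change variables to $x,y\in D$. For almost every such pair,
\begin{align*}
|N(z)-R_XN(w)|&\le|N(z)-N(w)|+\frac{2|N(w)\cdot X|}{|X|}\\
&\le|\nabla f(x)-\nabla f(y)|+2\int_0^1|\nabla f(y+t(x-y))-\nabla f(y)|\,dt.
\end{align*}
For $0<t\le1$, the substitution $x'=y+t(x-y)$ gives
\[
\iint_{D\times D}\frac{|\nabla f(y+t(x-y))-\nabla f(y)|^4}{|x-y|^4}\,dx\,dy\le t^2[\nabla f]^4.
\]
Since $|X|\ge|x-y|$ and the area element is bounded, the energy of the patch is at most $C[\nabla f]^4$. Theorem \ref{thm:main}(1) now applies. If $f\in C^{1,\alpha}$, the integrand of $[\nabla f]^4$ is $O(|x-y|^{4\alpha-4})$, which is integrable for $\alpha>1/2$.

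(2) and (3). Let $\gamma$ be an injective planar curve parametrized by arc length, with unit normal $\nu$. The map $F(s,t)=(\gamma(s),t)$ is conformal, with $N=(\nu(s),0)$. In our examples it is bi-Lipschitz, hence admissible. Consider points $z=(s,t)$ and $w=(s',t')$ with $|s-s'|\le|t-t'|\le2|s-s'|$. Then $|X|\le3|s-s'|$, and $X$ makes an angle of at least $\pi/4$ with the horizontal plane. The vectors $N(z)-R_XN(w)$ and $N(z)-N(w)$ have the same component orthogonal to $X$, and the second vector is horizontal. Hence
\[
|N(z)-R_XN(w)|\ge|\nu(s)-\nu(s')|/\sqrt2.
\]
Integrating in $t$ and $t'$, we get, for intervals $I$ and $J$ with $|I|\le|J|/4$,
\begin{equation}\label{eq:cylinder}
E(F;I\times J)\ge c\,|J|\iint_{I\times I}\frac{|\nu(s)-\nu(s')|^4}{|s-s'|^3}\,ds\,ds'.
\end{equation}
The integral diverges if $\nu$ jumps inside $I$. By Theorem \ref{thm:main}(2), this proves (3).

For (2), take $\gamma'(s)=e^{i\beta(s)}$ with the Weierstrass function
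\[
\beta(s)=\frac14\sum_{j\ge0}2^{-j}\cos(4^js).
\]
Then $\beta\in C^{1/2}$ and $|\beta|\le1/2$. So $\gamma$ is a $C^{1,1/2}$ graph, and $|\nu(s)-\nu(s')|\ge\frac12|\beta(s)-\beta(s')|$. Given $I$, choose an interval $I_0\Subset I$ of length $2\pi4^{-l}$. The terms of $\beta(s+u)-\beta(s)$ with $j\ge l$ are orthogonal in $L^2(I_0)$, and the remaining terms are $O(u)$. Keeping the term with $4^ju\in[1/2,2)$, we obtain, for small $u>0$,
\[
\int_{I_0}|\beta(s+u)-\beta(s)|^2\,ds\ge cu.
\]
By the Cauchy--Schwarz inequality, the integral of the fourth power is at least $c'u^2$. So \eqref{eq:cylinder} diverges on every rectangle, and Theorem \ref{thm:main}(2) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sphere}]
Identify $\C\cup\{\infty\}$ with $S^2$, and let $d$ be the chordal distance. Put $\widetilde L=\log(|X|/d(z,w))$. In either chart, $\widetilde L$ differs from $L$ by a sum of smooth functions of one variable. By Lemma \ref{lem:regularity} near the diagonal, and by the chain rule away from it, $\widetilde L$, its first derivatives and its mixed second derivatives are square integrable on $S^2\times S^2$.

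Let $(Y_i)$ be a basis of nonconstant real spherical harmonics, orthonormal for the Dirichlet inner product. Up to functions of one variable,
\[
\widetilde L=\sum_{i,j}a_{ij}Y_i(z)Y_j(w).
\]
The kernel $-\log d$ is, up to an additive constant, $2\pi$ times the Green's function of $S^2$. So $H(\C)$ is the space of elements of $H^{-1}(S^2)$ with integral zero, and the elements $-\Delta Y_i/\sqrt{2\pi}$ form an orthonormal basis of it. Using the conformal invariance of the Dirichlet integral in each variable, we get
\[
\|Q-Q_F\|^2_{HS}=\frac1{4\pi^2}\sum_{i,j}a_{ij}^2=\frac1{4\pi^2}\iint_{\C\times\C}|\nabla_z\nabla_wL|^2.
\]
Since $L$ is real,
\[
|\nabla_z\nabla_wL|^2=8|\partial_z\partial_wL|^2+8|\partial_z\partial_{\bar w}L|^2.
\]
By Stokes' theorem, $\int|\partial_wf|^2=\int|\partial_{\bar w}f|^2$ for every complex-valued $f\in W^{1,2}(S^2)$. We apply this to $f=\partial_z\widetilde L(z,\cdot)$ for almost every $z$, and find that the two terms have equal integrals. Hence $\iint|\nabla_z\nabla_wL|^2=16\iint|\kappa|^2=E$.

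Devroye, Mehrabian and Reddad \cite[Theorem 1.1]{DMR} proved the following. For centered Gaussian laws on $\R^m$ with positive definite covariances $\Sigma_1$ and $\Sigma_2$, the total variation distance lies between $\frac1{100}$ and $\frac32$ times
\[
\min\{1,\|\Sigma_1^{-1/2}\Sigma_2\Sigma_1^{-1/2}-I\|_{HS}\}.
\]
Both $d_{TV}(\PP_F^\C,\PP^\C)$ and $\|Q-Q_F\|_{HS}$ are suprema of the corresponding quantities over finite dimensional subspaces of $\D(\C)$. The second assertion follows.
\end{proof}

\section{Submanifolds of Higher Dimension}

We now let $U\subseteq\R^k$ with $k\ge2$. In this section, a \emph{smooth embedding} is an injective $C^\infty$ immersion. Most manifolds of dimension $k\ge3$ have no conformal flattening, so we compare two smooth embeddings $F_1:U\to\R^{n_1}$ and $F_2:U\to\R^{n_2}$. Taking $F_1$ to be the identity gives the comparison with the flat field.

Condition (a) is automatic here. Let $F:U\to\R^n$ be a smooth embedding and $V\Subset U$. As in Section 2, $Q_F(\phi)$ is comparable to $\|F_*(\phi\,dz)\|^2_{H^{-n/2}}$ on $\D(V)$. By the trace theorem \cite{Tr}, the map $u\mapsto u\circ F$ is bounded from $H^{n/2}(\R^n)$ to $H^{k/2}_{\loc}(U)$. Moreover, every $f\in H^{k/2}(\R^k)$ agrees near $\overline V$ with $u\circ F$ for some $u$ with $\|u\|_{H^{n/2}}\le C\|f\|_{H^{k/2}}$. By duality, $Q_F$ is comparable to $Q$. Thus $\PP_{F_1}^V$ and $\PP_{F_2}^V$ are equivalent exactly when the kernel
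\[
L(z,w)=\log\frac{|F_2(z)-F_2(w)|}{|F_1(z)-F_1(w)|}
\]
defines a Hilbert--Schmidt form $\ell$ on $H(V)$.

Near the diagonal, write $z=m+v/2$ and $w=m-v/2$, and put $v=r\sigma$ with $|\sigma|=1$. Then
\[
F_i(z)-F_i(w)=r\int_{-1/2}^{1/2}\nabla F_i(m+tr\sigma)\,\sigma\,dt.
\]
The integral is smooth in $(m,\sigma,r)$, even in $r$, and nonzero for small $r$. So $L$ is a smooth function of $(m,\sigma,r)$ that is even in $r$. Taylor's formula in $r$ gives, for every even $p\ge2$,
\begin{equation}\label{eq:expansion}
L=L_0(m,v)+L_2(m,v)+\dots+L_{p-2}(m,v)+\Theta_p,\qquad|\partial^\alpha\Theta_p|\le C_\alpha|v|^{p-|\alpha|}.
\end{equation}
Here $L_j$ is smooth for $v\ne0$ and homogeneous of degree $j$ in $v$. The bound holds for all derivatives in $(m,v)$, for small $v\neq0$, locally uniformly in $m$.

Let $g_i$ be the metric induced by $F_i$, and $\II_i$ its vector-valued second fundamental form. The first two terms of \eqref{eq:expansion} are computed in the appendix.

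\begin{lem}\label{lem:terms}
We have $L_0=\frac12\log\big(g_2(v,v)/g_1(v,v)\big)$. If $g_2=e^{2\omega}g_1$, then, modulo a quadratic polynomial in $v$,
\[
L_2(m,v)=\frac{|\II_1(v,v)|^2-e^{-2\omega}|\II_2(v,v)|^2}{24\,g_1(v,v)}.
\]
\end{lem}

\begin{thm}\label{thm:smooth}
Let $F_1$ and $F_2$ be smooth embeddings of $U\subseteq\R^k$, where $k\ge2$. If $L_j(m,\cdot)$ is a polynomial for every $m\in U$ and every even $j\le k/2$, then $h\circ F_1$ and $h\circ F_2$ are locally equivalent. If this condition fails at a point of $V\Subset U$, then $\PP_{F_1}^V$ and $\PP_{F_2}^V$ are mutually singular.
\end{thm}

\begin{proof}
Assume the condition, and let $p$ be the least even integer greater than $k/2$. Then $L-\Theta_p$ is smooth across the diagonal. The derivatives of $\Theta_p$ of order at most $k$ are $O(|v|^{p-k})$, which is locally square integrable because $2(k-p)<k$. They are weak derivatives, since almost every line parallel to a coordinate axis misses the diagonal. Hence $L\in W^{k,2}_{\loc}(U\times U)$, and Lemma \ref{lem:HS}(2) gives the first assertion.

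For the second assertion, let $j\le k/2$ be the least even integer such that $L_j(m_0,\cdot)$ is not a polynomial for some $m_0\in V$. By polarization, there are vectors $v_0\ne0$ and $a$ such that the derivative of $L_j(m_0,\cdot)$ of order $j+1$ in the direction $a$ does not vanish at $v_0$. Put $d=\max\{2,2j\}$. This is an even integer, and $d\le k$. Choose a $d$-dimensional linear subspace $P$ containing $v_0$ and $a$. The restriction of $L_j(m_0,\cdot)$ to $P$ is not a polynomial. So one of its derivatives of order $d$ along $P$ is nonzero somewhere on $P\setminus\{0\}$. Write this derivative as $\partial_v^{\alpha+\beta}L_j$ with $|\alpha|=|\beta|=d/2$.

We have $\partial_z=\frac12\partial_m+\partial_v$ and $\partial_w=\frac12\partial_m-\partial_v$, and the terms of \eqref{eq:expansion} of degree less than $j$ are smooth for $m\in V$. Since $j-d\le-2$, it follows that
\[
\partial_z^\alpha\partial_w^\beta L=\pm\partial_v^{\alpha+\beta}L_j+O(|v|^{j-d+1}).
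\]
Thus $|\partial_z^\alpha\partial_w^\beta L|\ge c|v|^{j-d}$ for $m$ near $m_0$ and for small $v$ in an open cone of $P$. Let $V'\subset V$ be a small ball about $m_0$ in the affine subspace $m_0+P$. Since $2(d-j)\ge d$, the derivative $\partial_z^\alpha\partial_w^\beta L$ is not in $L^2(V'\times V')$.

On the other hand, a function in $\D(V')$ can be viewed as a measure on $\R^k$, and this does not change its logarithmic energy. So $H(V')$ embeds isometrically in $H(V)$. Suppose $\ell$ were Hilbert--Schmidt on $H(V)$. Then it would be Hilbert--Schmidt on $H(V')$. On $\D(V')$ it is still given by integration against $L$, as one sees by mollifying, because $L$ is locally bounded and is continuous off the diagonal. This contradicts Lemma \ref{lem:HS}(1) in dimension $d$. Hence (b) fails and the laws are mutually singular.
\end{proof}

\begin{cor}\label{cor:dimension}
Let $F_1$ and $F_2$ be smooth embeddings of a connected open set $U\subseteq\R^k$. The fields $h\circ F_1$ and $h\circ F_2$ are locally equivalent if and only if the following holds.
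\begin{enumerate}
\item For $k=2,3$: $g_2=e^{2\omega}g_1$ for some function $\omega$.
\item For $4\le k\le7$: $g_2=e^{2\omega}g_1$, and at every point the quartic form $|\II_1(v,v)|^2-e^{-2\omega}|\II_2(v,v)|^2$ is divisible by $g_1(v,v)$.
\item For every $k\ge4$, provided that both maps take values in $\R^{k+1}$ and that $F_1$ either has no umbilic points or is the standard inclusion: $F_2=T\circ F_1$ for a M\"obius transformation $T$ of $\R^{k+1}$.
\end{enumerate}
\end{cor}

\begin{proof}
A homogeneous polynomial of degree zero is a constant. So (1) and (2) follow from Theorem \ref{thm:smooth} and Lemma \ref{lem:terms}, and the conditions in (2) are necessary for every $k\ge4$.

In (3), a M\"obius transformation satisfies $|Tx-Ty|^2=|T'(x)|\,|T'(y)|\,|x-y|^2$. Hence $F_2=T\circ F_1$ implies $Q_{F_2}=Q_{F_1}$. Conversely, assume local equivalence. The second fundamental forms are now scalar, and at each point $g_1$ divides the product
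\[
(\II_1-e^{-\omega}\II_2)(\II_1+e^{-\omega}\II_2).
\]
A positive definite quadratic form in $k\ge2$ variables is irreducible over $\R$. So one of the two factors is a multiple of $g_1$, and the trace-free parts satisfy $\II_2^\circ=\pm e^\omega\II_1^\circ$.

If $F_1$ is the standard inclusion, then $F_2$ is totally umbilic, and its image lies in a hyperplane or a sphere. Since $F_2$ is conformal, Liouville's theorem shows that it is the restriction of a M\"obius transformation.

If $F_1$ has no umbilics, the sign is constant on $U$, and we make it positive by the choice of normal. Put $\rho_i^2=\frac k{k-1}|\II_i^\circ|^2_{g_i}$. Then $\rho_2=e^{-\omega}\rho_1$. So the two hypersurfaces have the same M\"obius metric $\rho_i^2g_i$ and the same M\"obius second fundamental form $\rho_i\II_i^\circ$. Wang's fundamental theorem \cite[Theorem 3.1]{Wa} states that two umbilic-free hypersurfaces of dimension at least three which share these two tensors differ by a M\"obius transformation.
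\end{proof}

As an example, let $F_1$ be the identity and $F_2$ an isometric chart of the cylinder $S^1\times\R^{k-1}$. Then $L_0=0$ and $L_2=-v_1^4/(24|v|^2)$, which is not a polynomial. This gives the dichotomy stated in the introduction.

\section{Possible Generalizations}

\subsection*{Surfaces of Higher Codimension:}
The proof of Theorem \ref{thm:main} uses the dimension of the target only through the identity \eqref{eq:identity}. The theorem therefore holds for embeddings $F:U\to\R^n$ with any $n\ge2$, provided that $E(F;V)$ is defined as $16\iint_{V\times V}|\kappa|^2$. For $n\ge4$ this integrand in general differs from the one of Kusner and Sullivan, and we have not compared the two energies.

\subsection*{Rough Submanifolds:}
For $k\ge3$ we have treated only smooth embeddings. It is natural to expect that the rigidity in Corollary \ref{cor:dimension}(3) holds, in the flat case, for all admissible embeddings. We have not proved this, and we do not know a geometric energy that plays the role of $E$ when $k=3$.

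\section{Appendix}

Here we carry out the two computations that were postponed.

\begin{proof}[Proof of Lemma \ref{lem:identity}]
For smooth $F$, off the diagonal,
\[
\partial_{w_j}\log|X|=-\frac{X\cdot\partial_jF(w)}{|X|^2},\qquad
\partial_{z_i}\partial_{w_j}\log|X|=-\frac{\partial_iF(z)\cdot R_X\partial_jF(w)}{|X|^2}.
\]
These formulas extend to embeddings in $W^{1,2}_{\loc}$. Indeed, the mollifications of $F$ converge locally uniformly and in $W^{1,2}_{\loc}$, and $|X|$ is locally bounded below off the diagonal. Subtracting the same formulas for the identity map gives \eqref{eq:M}. It also gives \eqref{eq:complex}, because $\partial_{\bar w}\log|z-w|=-1/(2(\bar z-\bar w))$ is annihilated by $\partial_z$ off the diagonal.

Now let $F$ be conformal. Let $(e_1,e_2,e_3)$ be the positively oriented orthonormal frame $(\partial_1F/\lambda,\partial_2F/\lambda,N)$ at $z$, and let $(e_1',e_2',e_3')$ be the corresponding frame at $w$. The matrix $O_{ij}=e_i\cdot R_Xe_j'$ is orthogonal, with $\det O=-1$ and $O_{33}=\cos\vartheta$. Let $B$ be its upper left $2\times2$ block. The rows and columns of $O$ are unit vectors, so $\sum_{i,j}B_{ij}^2=1+\cos^2\vartheta$. The cofactor formula gives $\det B=-\cos\vartheta$. Therefore
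\begin{align*}
|(e_1-ie_2)\cdot R_X(e_1'+ie_2')|^2&=(B_{11}+B_{22})^2+(B_{12}-B_{21})^2\\
&=\sum_{i,j}B_{ij}^2+2\det B=(1-\cos\vartheta)^2.
\end{align*}
Since $F_z=\frac12\lambda(z)(e_1-ie_2)$ and $F_{\bar w}=\frac12\lambda(w)(e_1'+ie_2')$, this proves \eqref{eq:identity}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:terms}]
Let $F$ be a smooth embedding with induced metric $g$ and Christoffel symbols $\Gamma$. A subscript $v$ will denote differentiation with respect to $m$ in the direction $v$. Put $G=g(v,v)=|F_v|^2$. From
\[
F(m+v/2)-F(m-v/2)=F_v+\tfrac1{24}F_{vvv}+O(|v|^5)
\]
we get
\[
\log|F(z)-F(w)|=\frac12\log G+\frac{F_v\cdot F_{vvv}}{24\,G}+O(|v|^4).
\]
This gives the formula for $L_0$.

Differentiating $G$ twice gives $F_v\cdot F_{vvv}=\frac12G_{vv}-|F_{vv}|^2$. Splitting $F_{vv}$ into its tangential and normal parts, we obtain
\[
F_v\cdot F_{vvv}=S_g-|\II(v,v)|^2,\qquad S_g:=\tfrac12G_{vv}-g\big(\Gamma(v,v),\Gamma(v,v)\big).
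\]
It remains to show that $e^{-2\omega}S_{g_2}-S_{g_1}$ is divisible by $G_1=g_1(v,v)$ when $g_2=e^{2\omega}g_1$. We have
\[
\Gamma_2(v,v)=\Gamma_1(v,v)+2\omega_vv-G_1\operatorname{grad}_{g_1}\omega,\qquad g_1(\Gamma_1(v,v),v)=\tfrac12(G_1)_v.
\]
Hence, modulo polynomial multiples of $G_1$,
\begin{align*}
\tfrac12e^{-2\omega}(G_2)_{vv}&\equiv\tfrac12(G_1)_{vv}+2\omega_v(G_1)_v,\\
g_1\big(\Gamma_2(v,v),\Gamma_2(v,v)\big)&\equiv g_1\big(\Gamma_1(v,v),\Gamma_1(v,v)\big)+2\omega_v(G_1)_v.
\end{align*}
Subtracting the second line from the first gives $e^{-2\omega}S_{g_2}\equiv S_{g_1}$.
\end{proof}

\end{document}
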